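```latex
\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{claim}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Product Structure of Planar Graphs\\ with Paths of Length Linear in the Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A product structure of a graph $G$ is an embedding of $G$ into a strong product $H\boxtimes P\boxtimes K_c$, where $H$ has small treewidth, $P$ is a path, and $c$ is small.
Every planar graph has one with $\tw(H)\leq3$ and $c=3$ [Dujmovi\'c et al., J.~ACM 2020], but the path obtained in this way can have linear length.
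For $n$-vertex planar graphs and constant $c$, the best known upper bound on the length of $P$ is $O(\tw(G)\,n^{\varepsilon})$ [Hendrey and Wood, 2025], while the lower bound is $\Omega(\tw(G))$.
We close this gap: a path of length $\tw(G)+1$ suffices, with $c=10$ and $H$ planar of treewidth at most~$3$.
In particular, the whole product has treewidth $O(\tw(G))$, which answers a question of Dujmovi\'c, Morin, Wood and Worley.
We then obtain the same path length for graphs of bounded genus and for all apex-minor-free classes, that is, for every minor-closed class that has product structure.
\end{abstract}

\section{Introduction}

Since 2019, graph products have been a standard way of transferring results from graphs of bounded treewidth to planar graphs.
The starting point is a theorem of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW20}, which builds on work of Pilipczuk and Siebertz~\cite{PS21}.
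It states that every planar graph is a subgraph of $H\boxtimes P\boxtimes K_3$ for a planar graph $H$ of treewidth at most~$3$ and a path~$P$.
Its consequences include constant bounds on the queue number~\cite{DJMMUW20} and the nonrepetitive chromatic number~\cite{DEJWW20} of planar graphs, as well as asymptotically optimal adjacency labels~\cite{DEGJMM21}.

Most refinements of the theorem concern the treewidth of the factors and the size of the clique~\cite{BMO22,DHKWY24,UWY22}.
Less is known about the path.
Its vertices are the layers of a breadth-first search, so it may have linear length even if the graph has bounded treewidth.
A general lower bound comes from the inequality
\begin{equation}\label{eq:lower}
 \tw(H\boxtimes P_\ell\boxtimes K_c)+1\leq c\,(\ell+1)\,(\tw(H)+1),
\end{equation}
where $P_\ell$ is the path with $\ell$ edges: if $c$ and $\tw(H)$ are bounded, a product containing $G$ needs $\ell+1=\Omega(\tw(G))$.
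Dujmovi\'c, Morin, Wood and Worley~\cite{DMWW24} asked whether every planar graph $G$ is a subgraph of a product $H\boxtimes P$ such that $H$ has bounded treewidth and $\tw(H\boxtimes P)=O(\tw(G))$.

The closest result so far is due to Hendrey and Wood~\cite{HW25}.
For every $\varepsilon\in(0,1)$, they embed each $n$-vertex planar graph $G$ into $H\boxtimes P\boxtimes K_{O(1/\varepsilon)}$, where $H$ is planar of treewidth at most~$3$ and $P$ has length $O(\varepsilon^{-1}\tw(G)\,n^{\varepsilon})$.
For $\varepsilon=1/\log n$, the clique has size $O(\log n)$ and the product has treewidth $O(\tw(G)\log^2n)$.
At the other extreme, Illingworth, Scott and Wood~\cite{ISW24} dispense with the path at the price of a clique of size $\tw(G)+1$.
To the best of our knowledge, no bound of $O(\sqrt n)$ on the length of $P$ was known for a clique of constant size.
Here, we remove the dependence on $n$ from both factors.

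\paragraph{Results.}
Our main result matches the lower bound given by~\eqref{eq:lower} up to a constant factor, for each individual planar graph.

\begin{restatable}{theorem}{planarThm}\label{thm:planar}
Every planar graph $G$ is a subgraph of $H\boxtimes P\boxtimes K_{10}$, where $H$ is a planar graph of treewidth at most~$3$ and $P$ is a path of length $\tw(G)+1$.
\end{restatable}

The proof develops an idea of F\"orster, Kaufmann, Merker, Pupyrev and Raftopoulou~\cite{FKMPR23}.
In their work on queue layouts, they embed every stacked quadrangulation into $H\boxtimes C_4$ for a planar $3$-tree~$H$.
Such a graph is built by inserting squares into faces.
Each square becomes a node of $H$, and its coordinates in $C_4$ are chosen only when it is inserted, so as to fit those around the face.
This is how they avoid a long path.
We treat an arbitrary triangulation as a stacked graph in the same sense.
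The inserted pieces are variants of the tripods of~\cite{DJMMUW20}, and before each insertion we choose the layering of the remaining graph afresh.
This freedom lets us cut off the legs of a long tripod and reconnect them, with few vertices in each layer.

\begin{samepage}
Theorem~\ref{thm:planar} has the following consequences, the first of which answers the question from~\cite{DMWW24}.

\begin{restatable}{corollary}{planarCor}\label{cor:planar}
Every planar graph $G$ with $n$ vertices is a subgraph of
\begin{enumerate}
\item[(i)] $H\boxtimes P$, where $\tw(H)\leq39$, $P$ is a path, and $\tw(H\boxtimes P)\leq40\tw(G)+79$,
\item[(ii)] $H\boxtimes P\boxtimes K_{10}$, where $\tw(H)\leq3$ and $P$ is a path of length at most $2\sqrt{3n}$, and
\item[(iii)] $H\boxtimes P_\ell\boxtimes K_{10\lceil(\tw(G)+1)/\ell\rceil}$, where $\tw(H)\leq3$, for every $\ell\geq1$.
\end{enumerate}
\end{restatable}
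\end{samepage}

The construction can also respect layers that are prescribed in advance for some of the vertices.
We use this to pass to other surfaces.

\begin{restatable}{theorem}{genusThm}\label{thm:genus}
For every $g$ there is a constant $c$ such that every graph $G$ of Euler genus at most $g$ is a subgraph of $H\boxtimes P\boxtimes K_c$, where $\tw(H)\leq3$ and $P$ is a path of length $\tw(G)+1$.
\end{restatable}

Finally, a minor-closed class has product structure with bounded $c$ and $\tw(H)$ if and only if it excludes an apex graph~\cite{DJMMUW20}.
We show that the path can be shortened in all these classes.
Below, $\tau(X)$ is the vertex cover number of~$X$.

\begin{restatable}{theorem}{apexThm}\label{thm:apex}
For every apex graph $X$ there is a constant $c$ such that every $X$-minor-free graph $G$ is a subgraph of $H\boxtimes P\boxtimes K_c$, where $\tw(H)\leq\max\{2,\tau(X)\}$ and $P$ is a path of length $\tw(G)+1$.
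\end{restatable}

\paragraph{Outline.}
Section~\ref{sec:prel} collects definitions and two facts on triangulations.
In Section~\ref{sec:planar} we prove Theorem~\ref{thm:planar} and Corollary~\ref{cor:planar}.
Section~\ref{sec:surfaces} deals with prescribed layers and proves Theorem~\ref{thm:genus}, and Section~\ref{sec:apex} proves Theorem~\ref{thm:apex}.

\section{Preliminaries}\label{sec:prel}

We first fix the notation and then reduce our task to triangulations.

\subsection{Definitions}

\paragraph{Graph classes.}
All graphs are finite.
A nonempty vertex set is \emph{connected} if it induces a connected subgraph, and two disjoint vertex sets are \emph{adjacent} if an edge joins them.
We identify components with their vertex sets.
An \emph{apex graph} is a graph that becomes planar after deleting at most one vertex.
Surfaces are connected and have no boundary.
By Euler's formula, a graph of Euler genus at most $g$ has no $K_{3,2g+3}$ minor.

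A \emph{triangulation} is a connected multigraph embedded in a surface such that each face is an open disc bounded by a closed walk of length~$3$.
Thus each face has three \emph{corners} and three \emph{sides}.
Triangulations may have loops and parallel edges; these do not affect distances or treewidth.

\paragraph{Products and decompositions.}
The \emph{strong product} $G_1\boxtimes G_2$ has vertex set $V(G_1)\times V(G_2)$, and two distinct vertices are adjacent if they are equal or adjacent in each coordinate.
An \emph{$H$-partition} of $G$ is a partition of $V(G)$ into \emph{parts} indexed by the nodes of $H$ such that adjacent parts belong to adjacent nodes.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_t\subseteq V(G)$ to each node $t$ of a tree, so that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree.
The \emph{treewidth} $\tw(G)$ is the least $k$ for which there is such a decomposition with bags of size at most $k+1$.
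For a tree edge $tt'$, the set $B_t\cap B_{t'}$ is an \emph{adhesion set}.
The \emph{torso} at $t$ is obtained from $G[B_t]$ by turning the adhesion sets at $t$ into cliques.
We use the Helly property: if connected vertex sets pairwise intersect or are adjacent, then some bag meets all of them.

An \emph{$m$-layering} of $G$ is a map $\lambda\colon V(G)\to\{0,\dots,m\}$ with $|\lambda(u)-\lambda(v)|\leq1$ for every edge~$uv$.
We call $\lambda(v)$ the \emph{label} of~$v$.
The \emph{layered width} of a vertex set is the largest number of its vertices with a common label.
The layered width of a partition or of a tree decomposition is the largest layered width of a part or a bag, respectively.
If $G$ has an $m$-layering and an $H$-partition of layered width at most $c$, then $G$ is a subgraph of $H\boxtimes P_m\boxtimes K_c$.
Indeed, map each vertex to its part, its label, and its rank among the vertices with this part and label.
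Our theorems are trivial for edgeless graphs, so we assume $m\geq2$ throughout.

\paragraph{Folding and heights.}
For an integer $x$, let $\varphi_m(x)$ be the distance from $x$ to the nearest multiple of~$2m$.
This \emph{folding} map takes values in $\{0,\dots,m\}$, is the identity on that set, and changes by~$1$ between consecutive integers.
It takes each value at most $j$ times on $\{0,\dots,jm\}$, and at most twice on any interval of length at most~$m$.
Hence it turns a $jm$-layering into an $m$-layering, multiplying layered widths by at most~$j$.

Let $G$ be connected and let $S\subseteq V(G)$ be nonempty.
A map $\lambda\colon S\to\{0,\dots,m\}$ is \emph{consistent} if $|\lambda(u)-\lambda(v)|\leq\dist(u,v)$ for all $u,v\in S$, where distances are measured in~$G$.
The restriction of an $m$-layering is always consistent.
As in McShane's extension of Lipschitz functions~\cite{McS34}, we define the \emph{height} of a vertex $v$ \emph{over~$S$} as
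\[
 h(v)=\min_{s\in S}\big(\lambda(s)+\dist(s,v)\big).
\]
Heights of adjacent vertices differ by at most~$1$, and $\dist(v,S)\leq h(v)\leq m+\dist(v,S)$.
For consistent $\lambda$ we have $h=\lambda$ on~$S$.
Thus \emph{every consistent map extends to an $m$-layering}, namely to $\varphi_m\circ h$.

Each vertex $v\notin S$ has a neighbor of height $h(v)-1$.
We fix one such neighbor as the \emph{parent} of $v$, together with one edge to it.
Following parents from $v$ until we first reach $S$ gives the \emph{leg} of $v$, whose last vertex is the \emph{foot} of~$v$.
A vertex of $S$ is its own leg and its own foot.
If $h(v)\leq jm$, then the leg of $v$ has layered width at most $j$ under $\varphi_m\circ h$.

\subsection{Triangulations of Small Treewidth}

Both lemmas of this subsection are essentially known.
We include proofs because we need them in the presence of loops and parallel edges.
For simple planar triangulations, the counterpart of the first one is due to Biedl and Ruiz Vel\'azquez~\cite{BR13}.

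\begin{lemma}\label{lem:triangulate}
Every graph of Euler genus at most $g$ and treewidth less than $m$ is a subgraph of a triangulation of treewidth less than $m$ of a surface of Euler genus at most~$g$.
\end{lemma}

\begin{proof}
By adding bridges and pendant vertices, we may assume that the graph is connected and has at least three vertices.
In an embedding of minimum Euler genus, all faces are discs bounded by walks of length at least~$3$.
Fix a chordal supergraph $G^*$ of treewidth less than $m$ on the same vertex set.
We only add edges whose ends are equal or adjacent in~$G^*$.

A facial walk of length at least~$4$ has two non-consecutive corners that are equal or adjacent in~$G^*$.
If the walk is a cycle, this holds by chordality.
If it repeats a vertex at non-consecutive corners, we take these.
If it has consecutive corners $u,v,v$, we take the first and the third.
An edge drawn between the two corners splits the face into two shorter faces of length at least~$3$.
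We repeat this until all faces have length~$3$.
\end{proof}

The second lemma provides connected bags.
Related statements appear in~\cite{CDN16,DM18}, and Merker, Schneider and Ueckerdt~\cite{MSU26} prove a stronger one for simple triangulations.

\begin{lemma}\label{lem:connected}
Every triangulation $G$ of the sphere with $\tw(G)<m$ has a tree decomposition whose bags are connected and have at most $m$ vertices.
\end{lemma}

\begin{proof}
Take a tree decomposition with tree $T$ and bags $B_t$ of size at most~$m$.
We define a multigraph $T'$ with a node $(t,J)$, whose bag is $J$, for each component $J$ of each $G[B_t]$.
For each edge $tt'$ of $T$ and each component $K$ of $G[B_t\cap B_{t'}]$, we add an edge $(tt',K)$ between the nodes $(t,J)$ and $(t',J')$ with $K\subseteq J\cap J'$.
Every edge of $G$ lies in a new bag, and the nodes containing a given vertex form a connected subgraph of~$T'$.
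As $G$ is connected, so is~$T'$.
It remains to show that every edge $(tt',K)$ is a bridge of~$T'$.

Let $V'$ be the set of vertices that occur only in bags on the $t'$-side of $T-tt'$, and let $F$ be the set of edges between $K$ and~$V'$.
Suppose that a face has a side $uv$ with $u\in K$ and $v\in V'$.
Its third corner is equal or adjacent to $v$, so it lies in $V'$ or in $B_t\cap B_{t'}$.
In the latter case it lies in $K$, as it is equal or adjacent to~$u$.
So every face has zero or two sides in~$F$.
On the sphere, every cycle is a sum of face boundaries modulo~$2$, and hence has an even number of edges in~$F$.
Therefore there is a map $\sigma\colon V(G)\to\mathbb Z_2$ that changes exactly along the edges of~$F$.
Let $\sigma'$ arise from $\sigma$ by flipping the values on~$K$.

A new bag on the $t$-side avoids $V'$, so $\sigma$ is constant on it; we call this constant the value of the node.
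In a new bag on the $t'$-side, an edge belongs to $F$ if and only if it has exactly one end in~$K$.
So $\sigma'$ is constant on this bag, and we take this constant as its value.
Now the ends of $(tt',K)$ have different values, while the ends of every other edge of $T'$ have equal values.
Thus $(tt',K)$ is a bridge.
\end{proof}

\section{Structure of Planar Graphs}\label{sec:planar}

In this section we build the $H$-partition one part at a time.
We always keep an $m$-layering of the whole graph, but the label of a vertex becomes final only when the vertex joins a part.
The main step is the following replacement for a tripod.

\begin{lemma}\label{lem:tripod}
Let $G$ be a triangulation of the sphere with $\tw(G)<m$, let $\lambda$ be an $m$-layering, let $S$ be a connected vertex set, and let $R$ be a component of $G-S$.
Let $x_1,x_2,x_3$ be the corners of a face, at least one of them in $R$, and let $f_1,f_2,f_3$ be their feet over~$S$.
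Then there are a connected set $Q\subseteq R$ and an $m$-layering $\lambda'$ that agrees with $\lambda$ on $S$ such that
\begin{enumerate}
\item[(i)] each of $f_1,f_2,f_3$ has a neighbor in $Q$,
\item[(ii)] $Q$ has layered width at most $10$ under $\lambda'$, and
\item[(iii)] every vertex of $Q$ has distance at most $3m$ from~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the height over $S$ and let $L_i$ be the leg of~$x_i$.
Assume first that $h(x_i)\leq2m$ for all~$i$.
Let $Q$ consist of the vertices of the three legs that are not in $S$, and let $\lambda'=\varphi_m\circ h$.
Then $Q$ is a connected subset of $R$ of layered width at most~$6$, within distance $2m$ of~$S$.
Property~(i) is clear if $x_i\notin S$.
Otherwise $f_i=x_i$ is adjacent to a corner in~$R$.

So assume that some corner has height more than~$2m$.
Then all three have height at least $2m$ and lie in~$R$.
Since feet have height at most $m$, each $L_i$ contains a vertex $y_i\in R$ of height exactly~$2m$.
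The legs may continue far beyond these vertices, but the bound on the treewidth keeps them close together.

\begin{claim}\label{claim:close}
For all $i,j$ we have $\dist(y_i,y_j)\leq2m-2$.
\end{claim}

\begin{proof}
Let $D_0$ be the set of all vertices of height at most~$2m$.
It contains $S$ and the legs of all its vertices, so it is connected.
Let $D_i$ be the subpath of $L_i$ from $x_i$ to $y_i$, and define $D_j$ likewise.
Any two of $D_0,D_i,D_j$ intersect or are adjacent.
By Lemma~\ref{lem:connected} and the Helly property, there is a connected set $J$ of at most $m$ vertices that contains vertices $z_0\in D_0$, $z_i\in D_i$ and $z_j\in D_j$.
We have
\[
 \dist(y_i,z_i)=h(z_i)-2m\leq h(z_i)-h(z_0)\leq\dist(z_0,z_i),
\]
and the same for~$j$.
Hence
\[
 \dist(y_i,y_j)\leq\dist(z_0,z_i)+\dist(z_i,z_j)+\dist(z_j,z_0).
\]
In a spanning tree of $G[J]$, the three paths between $z_0,z_i,z_j$ use each edge at most twice.
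So the right-hand side is at most $2(m-1)$.
\end{proof}

Let $Y=\{y_1,y_2,y_3\}$, and choose the indices so that $\dist(y_1,y_3)$ is the largest of the three distances.
For $i\in\{1,3\}$, let $W_i$ be a shortest path from $y_i$ to~$y_2$.
For $i\in\{1,2,3\}$, let $L_i'$ be the leg of $y_i$ without its foot~$f_i$.
We set
\[
 Q=V(L_1'\cup L_2'\cup L_3'\cup W_1\cup W_3)
 \qquad\text{and}\qquad
 \lambda'(v)=\min\{h(v),\ m,\ \dist(v,Y)\}.
\]
Each of the three terms changes by at most $1$ along an edge, so $\lambda'$ is an $m$-layering.
As all vertices of $Y$ have height $2m$, every vertex $v$ satisfies
\begin{equation}\label{eq:sum}
 h(v)+\dist(v,Y)\geq2m.
\end{equation}
For $v\in S$ this gives $\dist(v,Y)\geq m$, and thus $\lambda'(v)=h(v)=\lambda(v)$.

On $L_i'$, equality holds in~\eqref{eq:sum}.
So $\lambda'=\min\{h,2m-h\}$ on this path, and each label occurs on it at most twice.

Now consider a vertex $v$ of~$W_1$.
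Claim~\ref{claim:close} gives $\dist(v,Y)\leq m-1$, so $m+1\leq h(v)\leq3m$.
In particular, $v\notin S$ and $\lambda'(v)=\dist(v,Y)$.
Moreover, $\dist(v,y_3)\geq\dist(v,y_2)$, as otherwise
\[
 \dist(y_1,y_3)<\dist(y_1,v)+\dist(v,y_2)=\dist(y_1,y_2).
\]
Therefore $\lambda'(v)$ is the distance from $v$ to the nearer end of $W_1$, and each label occurs on $W_1$ at most twice.
The same holds for $W_3$ by symmetry.

Summing over the five paths gives~(ii).
The set $Q$ is connected, avoids $S$ and contains $y_1$, so $Q\subseteq R$.
The paths $L_i'$ give~(i), and (iii) holds since $h\leq3m$ on~$Q$.
\end{proof}

We next describe the partial partitions that arise, which follow the pattern of~\cite{DJMMUW20}.
A \emph{stacking} of $G$ is a nonempty sequence of disjoint connected vertex sets, its \emph{parts}, with union $S$ such that
\begin{enumerate}
\item[S.1] $S$ is connected,
\item[S.2] each part is adjacent to at most three earlier parts, and these are pairwise adjacent,
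\item[S.3] each component of $G-S$ is adjacent to at most three parts, and these are pairwise adjacent.
\end{enumerate}
If $S=V(G)$, then the parts form an $H$-partition, where $H$ is obtained by contracting the parts.
By~S.2, $H$ has treewidth at most~$3$, and it is planar if $G$ is.
To extend a stacking, we find a suitable face by the parity argument behind Sperner's lemma, as in~\cite{DJMMUW20,PS21}.

\begin{lemma}\label{lem:insert}
Let $G$ be a triangulation of the sphere with $\tw(G)<m$ and let $\lambda$ be an $m$-layering.
For every stacking with union $S\neq V(G)$, there are a set $Q$ and an $m$-layering $\lambda'$ that agrees with $\lambda$ on $S$ such that appending $Q$ gives a stacking, $Q$ has layered width at most~$10$ under $\lambda'$, and $Q$ lies within distance $3m$ of~$S$.
\end{lemma}

\begin{proof}
Let $R$ be a component of $G-S$.
Appending any connected set $Q\subseteq R$ that is adjacent to all parts adjacent to $R$ gives a stacking.
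Indeed, S.1 and S.2 are immediate.
The parts adjacent to a component of $G[R\setminus Q]$ are pairwise adjacent, and four of them would form a $K_5$ minor with this component.
So S.3 holds as well.

Both $R$ and $V(G)\setminus R$ are connected, so the edges between them form a cycle in the dual graph.
That is, a simple closed curve crosses exactly these edges, say in the cyclic order $e_1,\dots,e_r$, and passes through one face between $e_i$ and~$e_{i+1}$.
Let $s_i$ be the end of $e_i$ in~$S$.
If $s_i\neq s_{i+1}$, then these two vertices are corners of that face, and its third corner is in~$R$.

If $R$ is adjacent to only one part, let $Q$ consist of the end of $e_1$ in~$R$.
If $R$ is adjacent to exactly two parts, then some $s_i$ and $s_{i+1}$ lie in different parts, and we let $Q$ consist of the third corner of their face.
In both cases we keep $\lambda'=\lambda$.

So let $R$ be adjacent to three parts $A$, $B$ and~$C$.
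The sets $A$ and $B\cup C$ are disjoint, connected, and on the same side of the curve.
By planarity, the indices $i$ with $s_i\in A$ form a cyclic interval.
The same holds for $B$ and~$C$.
Hence there is exactly one $i$ such that one of $s_i,s_{i+1}$ is in $A$ and the other is in~$B$.

Color each vertex of $R\cup A\cup B\cup C$ by the part that contains its foot over $S$; this is one of $A,B,C$.
Over all faces with a corner in $R$, we count the sides whose ends have colors $A$ and~$B$.
An edge with an end in $R$ contributes zero or two sides.
The remaining sides are of the form $s_is_{i+1}$ and contribute exactly one.
So some face with a corner in $R$ has an odd number of such sides, and its corners have three different colors.
Lemma~\ref{lem:tripod}, applied to this face, gives $Q$ and~$\lambda'$.
\end{proof}

We can now prove our main result.

\planarThm*

\begin{proof}
Let $m=\tw(G)+1$.
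By Lemma~\ref{lem:triangulate}, we may assume that $G$ is a triangulation of the sphere with $\tw(G)<m$.
Start with the layering that is constantly $0$ and a stacking that consists of a single vertex.
Apply Lemma~\ref{lem:insert} until all vertices are covered.
The labels of a part do not change after its insertion, so all parts have layered width at most~$10$ under the final $m$-layering.
\end{proof}

\planarCor*

\begin{proof}
For~(i), merge the factors $H$ and $K_{10}$ of Theorem~\ref{thm:planar} into one factor of treewidth at most~$39$, and apply~\eqref{eq:lower}.
For~(ii), use that $\tw(G)\leq2\sqrt{3n}-1$ for planar graphs~\cite{DMW17}.
For~(iii), fold the layering with~$\varphi_\ell$; the properties of the folding map also hold for $\ell=1$.
\end{proof}

\section{Graphs on Surfaces}\label{sec:surfaces}

We reduce the genus by cutting along cycles.
The two copies of a cut cycle must receive the same labels, although they may be far apart after the cut.
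For this reason, we first extend the planar result to prescribed labels.

\begin{lemma}\label{lem:prescribed}
Let $G$ be a triangulation of the sphere with $\tw(G)<m$ and let $\lambda$ be an $m$-layering.
Let $a\geq1$, and let $Z$ be a vertex set of layered width at most $a$ such that $G[Z]$ has at most $a$ components.
Then $G$ has an $m$-layering that agrees with $\lambda$ on $Z$ and an $H$-partition of layered width at most $7a+10$ with $\tw(H)\leq3$.
\end{lemma}

\begin{proof}
We may assume $Z\neq\emptyset$, and we start a stacking with one component of~$G[Z]$.
At all times, each component of $G[Z]$ will be contained in a part or disjoint from the union $S$ of the stacking.
Let $Z'=Z\setminus S$.
While $S\neq V(G)$, we perform one of two steps, neither of which changes a label in $S\cup Z'$.

\emph{Case 1: $Z'\neq\emptyset$ and $\dist(S,Z')\leq4m$.}
Consider heights, legs and feet over $S\cup Z'$.
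All vertices on a shortest path from $S$ to $Z'$ have height at most~$3m$.
This path has an edge $uv$ such that the foot of $u$ lies in a part $A$ and the foot of $v$ lies in a component $Z_0$ of~$G[Z']$.
We add $Z_0$ and the legs of $u$ and $v$ to $A$, and replace the layering by $\varphi_m\circ h$.
The two legs together have layered width at most~$6$, and they avoid $Z'\setminus Z_0$.

The vertices that are new in $A$ form a connected set adjacent to the old set~$A$.
So they lie in one component $R$ of $G-S$, and $R$ is adjacent to~$A$.
By~S.3, all other parts adjacent to $R$ were already adjacent to~$A$.
Hence the adjacencies between parts do not change, and we still have a stacking.

\emph{Case 2: $Z'=\emptyset$ or $\dist(S,Z')>4m$.}
Lemma~\ref{lem:insert} gives a new part $Q$ and a layering~$\lambda'$.
Every vertex of $Z'$ has distance more than $m$ from $S\cup Q$.
So the map given by $\lambda'$ on $S\cup Q$ and by the current labels on $Z'$ is consistent.
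We extend it to an $m$-layering and append~$Q$.

Case~1 occurs at most $a$ times.
In the end, each part is therefore covered by $Z$, at most one set from Case~2, and at most $a$ pairs of legs.
Its layered width is at most $a+10+6a$.
\end{proof}

The cycles to be cut are provided by a theorem of Robertson and Seymour.
They show that a cellular embedding of representativity $\theta$ in a surface other than the sphere yields a tangle of order $\theta$~\cite{RS94}, and that such a tangle forces treewidth at least $\theta-1$~\cite{RS91}.
In other words:

\begin{claim}[\cite{RS91,RS94}]\label{claim:facewidth}
If a graph $G$ is cellularly embedded in a surface other than the sphere, then some non-contractible simple closed curve meets $G$ only in vertices, and in at most $\tw(G)+1$ of them.
\end{claim}

In a triangulation, each arc of this curve inside a face can be pushed onto a side or a corner.
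This gives a non-contractible closed walk of length at most $\tw(G)+1$.

\begin{lemma}\label{lem:surface}
For all $g\geq0$ and $a\geq1$ there is a constant $c(g,a)$ with the following property.
Let $G$ be a triangulation of a surface of Euler genus at most $g$ with $\tw(G)<m$, and let $\lambda$ be an $m$-layering.
Let $Z$ be a vertex set of layered width at most $a$ such that $G[Z]$ has at most $a$ components.
Then $G$ has an $m$-layering that agrees with $\lambda$ on $Z$ and a tree decomposition of layered width at most $c(g,a)$.
\end{lemma}

\begin{proof}
We use induction on~$g$.
On the sphere, we apply Lemma~\ref{lem:prescribed} and replace each node in an optimal tree decomposition of $H$ by its part.
This gives layered width at most $4(7a+10)$.

On any other surface, let $W$ be a non-contractible closed walk of length at most~$m$.
Add one vertex of $W$ to~$Z$.
Now the layered width of $Z$ and the number of components of $G[Z]$ are at most $a+1$.
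Let $h$ be the height over $Z$, and note that $h\leq2m$ on~$W$.
From now on we use the layering $\mu=\varphi_m\circ h$.

\emph{Choosing a cycle.}
Let $F_0$ consist of a spanning tree of each component of $G[Z]$ and the parent edges of all other vertices.
This is a spanning forest of $G$ with at most $a+1$ components.
By adding at most $a$ edges of $W$, we obtain a forest $F$ in which all vertices of $W$ lie in one component.
Up to homotopy, $W$ is a product of conjugates of the fundamental cycles of its edges outside~$F$.
So one of these cycles, say $C$, is non-contractible.
At most $a+1$ edges of $C$ are not in~$F_0$.
We call them \emph{special}; they all belong to~$W$.

A vertex of $C-Z$ that is not incident to a special edge has a child on $C$, since only one of its two edges on $C$ can lead to its parent.
Passing to children repeatedly shows that each vertex of $C-Z$ lies on the leg of an end of a special edge.
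Let $Z_1$ be the union of $Z$ and these at most $2a+2$ legs.
Then $V(C)\subseteq Z_1$, the graph $G[Z_1]$ has at most $a+1$ components, and $Z_1$ has layered width at most $5a+5$.
In particular, $|V(C)|\leq(5a+5)(m+1)\leq(10a+10)m$.

\emph{Cutting.}
Cut the surface along~$C$.
This creates one or two boundary cycles with $2|V(C)|$ vertices in total, and we give each copy the label of its original.
We close each boundary cycle $v_1^0,\dots,v_r^0$ with a \emph{cap}.
For $j=1,\dots,m$, the cap has a cycle $v_1^j,\dots,v_r^j$ and the edges $v_i^{j-1}v_i^j$ and $v_i^{j-1}v_{i+1}^j$, with $i$ taken modulo~$r$.
One further vertex is joined to all~$v_i^m$.
This vertex gets label $0$, and $v_i^j$ gets label $\min\{\mu(v_i^0),m-j\}$.
We obtain one or two triangulations, each with an $m$-layering.
Since $C$ is non-contractible, their surfaces have Euler genus less than~$g$; see~\cite[Section~4.2]{MT01}.

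Deleting the boundary cycles leaves $G-V(C)$ and the interiors of the caps.
The latter have path decompositions with bags of size at most $4|V(C)|$.
So the new triangulations have treewidth less than $m+6|V(C)|\leq bm$, where $b=60a+61$.
The copies of the vertices of $Z_1$ form a set of layered width at most $10a+10$.
They induce at most $a+2$ components, since each component either contains a boundary cycle or is not affected by the cut.

\emph{Gluing.}
Apply the induction hypothesis to each new triangulation, with $bm$ in place of $m$ and with the labels of the copies of $Z_1$ prescribed.
Then fold with~$\varphi_m$, which leaves the prescribed labels unchanged.
As both copies of each vertex of $C$ have the same label, we obtain an $m$-layering of $G$ that agrees with $\lambda$ on~$Z$.
Restrict the tree decompositions to $V(G)\setminus V(C)$, join their trees if there are two, and add $V(C)$ to all bags.
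The result is a tree decomposition of $G$ of layered width at most $b\cdot c(g-1,10a+10)+5a+5$.
\end{proof}

To return from tree decompositions to partitions, we use a theorem of Illingworth, Scott and Wood.
Let $K_{s,t}^*$ be obtained from $K_{s,t}$ by turning the side of size $s$ into a clique.

\begin{claim}[\cite{ISW24}]\label{claim:isw}
Let $s,t\geq2$ and let $G$ be a $K_{s,t}^*$-minor-free graph with a given tree decomposition.
Then $G$ has an $H$-partition with $\tw(H)\leq s$ in which each part is contained in the union of at most $t-1$ bags.
\end{claim}

\genusThm*

\begin{proof}
Let $m=\tw(G)+1$.
Apply Lemma~\ref{lem:triangulate}, and then Lemma~\ref{lem:surface} with a constant layering and $Z=\emptyset$.
This gives an $m$-layering of $G$ and a tree decomposition of layered width at most $c(g,1)$.
Since $G$ has no $K_{3,2g+3}$ minor, Claim~\ref{claim:isw} yields the theorem with $c=(2g+2)\,c(g,1)$.
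\end{proof}

\section{Apex-Minor-Free Graphs}\label{sec:apex}

We follow the route of Dujmovi\'c, Morin and Wood~\cite{DMW17} from surfaces to vortices and then to clique-sums.
In addition, we have to make sure that the treewidth of every auxiliary graph stays linear in that of the given graph.

A graph $J$ is \emph{strongly $p$-almost-embeddable} if there is a set $A$ of at most $p$ vertices with $J-A=J_0\cup J_1\cup\dots\cup J_s$ for some $s\leq p$ such that the following hold.
\begin{enumerate}
\item[A.1] $J_0$ is embedded in a surface of Euler genus at most $p$, and the \emph{vortices} $J_1,\dots,J_s$ are pairwise disjoint.
\item[A.2] There are disjoint closed discs $D_1,\dots,D_s$ such that $D_i$ meets $J_0$ exactly in the vertices of $V(J_0)\cap V(J_i)$, which lie on its boundary. We call these vertices \emph{terminals}.
\item[A.3] If $x_1,\dots,x_r$ are the terminals in their order around $D_i$, then $J_i$ has a path decomposition $(B_{x_1},\dots,B_{x_r})$ with bags of size at most $p+1$ and $x_j\in B_{x_j}$ for all~$j$.
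\item[A.4] Every neighbor of a vertex of $A$ lies in $A$ or in a vortex.
\end{enumerate}
We need the structure theorem of Dvo\v r\'ak and Thomas, in the form used in~\cite{DJMMUW20,DMW17}, and the linear grid-minor theorem of Demaine and Hajiaghayi.

\begin{claim}[\cite{DT14}]\label{claim:structure}
For every apex graph $X$ there is a constant $p$ such that every $X$-minor-free graph has a tree decomposition whose torsos are strongly $p$-almost-embeddable.
\end{claim}

\begin{claim}[\cite{DH08}]\label{claim:grid}
For every proper minor-closed class there is a constant $\gamma$ such that every graph in the class without an $r\times r$ grid minor has treewidth at most $\gamma r$.
\end{claim}

\begin{lemma}\label{lem:vortex}
For every $p$ there is a constant $c_p$ such that every subgraph $J$ of a strongly $p$-almost-embeddable graph with $\tw(J)<m$ has an $m$-layering and a tree decomposition of layered width at most~$c_p$.
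\end{lemma}

\begin{proof}
After adding isolated vertices, $J$ itself is strongly $p$-almost-embeddable.
Let $J'$ arise from $J_0$ by adding the path $x_1,\dots,x_r$ through the terminals of each vortex.
Let $J^+$ arise from $J'$ by adding a vertex $z$ adjacent to all terminals.
We can draw one copy of $z$ in each disc and identify the copies using at most $p$ handles.
So $J^+$ has Euler genus at most~$3p$.

Let $t=6p+3$, and suppose that $J'$ has a square grid minor of side $t(m+1)$.
Split the grid into $t^2$ square blocks of side $m+1$.
No block is a minor of $J_0$, since $\tw(J_0)<m$.
So the branch sets of each block contain a terminal.
Contracting the blocks shows that $J^+$ has as a minor the $t\times t$ grid together with a vertex adjacent to all of it.
This vertex and three consecutive rows give a $K_{3,t}$ minor, a contradiction.
By Claim~\ref{claim:grid}, we conclude that $\tw(J^+)<bm$ for an integer $b$ that depends only on~$p$.

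By Lemmas~\ref{lem:triangulate} and~\ref{lem:surface}, $J^+$ has a $bm$-layering $\mu$ and a tree decomposition of layered width at most $c=c(3p,1)$.
The labels of all terminals differ from $\mu(z)$ by at most~$1$, so each bag contains at most $3c$ terminals.
To each bag, add $A$ and the sets $B_x$ of all terminals $x$ in it, and delete~$z$.
For each vertex $v$ of a vortex, the terminals $x$ with $v\in B_x$ form a path in~$J'$.
Hence we obtain a tree decomposition of~$J$.

Set $\mu(v)=\mu(z)$ for all $v\in V(J)\setminus V(J_0)$.
By~A.4, $\mu$ changes by at most $2$ along each edge of~$J$.
Thus $\varphi_m(\lfloor\mu/2\rfloor)$ is an $m$-layering of $J$, under which each bag has layered width at most $2bc+3c(p+1)+p$.
\end{proof}

It remains to combine the layerings of the torsos.
We shift them against each other without restricting their range, and fold only at the end.

\apexThm*

\begin{proof}
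Let $m=\tw(G)+1$.
Take the tree decomposition from Claim~\ref{claim:structure}, with bags $V_t$, and root its tree.
A clique lies in one bag of any tree decomposition and uses at most two labels of any layering.
So by Lemma~\ref{lem:vortex}, cliques in the torsos, and in particular adhesion sets, have size at most $q=2c_p$.

\emph{Pieces.}
The torsos may have much larger treewidth than $G$, so we first replace them by subgraphs.
Let $U_t$ be the set of vertices that occur only in bags of the subtree rooted at~$t$.
For a component $D$ of $G[U_t]$, its neighborhood $N(D)$ in $G$ lies in the adhesion set between $t$ and its parent, and is empty if $t$ is the root.
Each component $D'$ of $G[D\setminus V_t]$ is a component of $G[U_{t'}]$ for a child $t'$ of~$t$.
The \emph{piece} of $(t,D)$ is the subgraph of $G$ induced by $N(D)\cup(D\cap V_t)$, with $N(D)$ and all these sets $N(D')$ turned into cliques.
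It is a subgraph of the torso at~$t$.
We call the vertices of $D\cap V_t$ \emph{new} in this piece, and the pieces of the pairs $(t',D')$ its \emph{children}.

Each vertex of $G$ is new in exactly one piece, which belongs to the highest node whose bag contains it.
Each edge of $G$ lies in the piece in which its lower end is new.
If we list the pieces top-down, each one meets the earlier ones exactly in $N(D)$, which is empty or a clique of its parent.
So $G$ is a subgraph of a clique-sum of the pieces.

To bound the treewidth of a piece, contract each $D'$ in $G[D\cup N(D)]$ to a vertex, and take a tree decomposition of this minor with bags of size at most~$m$.
Replace each contracted vertex by $N(D')$, and add $N(D)$ to all bags.
This is a tree decomposition of the piece with bags of size at most $qm+q\leq2qm$.
By Lemma~\ref{lem:vortex} and folding, each piece $J$ has an $m$-layering $\lambda_J$ and a tree decomposition of layered width at most $c'=2qc_p$.
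Joining these decompositions at bags that contain the shared cliques gives a tree decomposition of~$G$.

\emph{Labels.}
We define $\mu\colon V(G)\to\mathbb Z$ top-down so that it changes by at most~$4$ along every edge of every piece.
Consider the piece $J$ of $(t,D)$.
If $N(D)=\emptyset$, we use~$\lambda_J$.
Otherwise $N(D)$ is a clique of the parent, so there is an integer $z$ with $|\mu(u)-z|\leq2$ for all $u\in N(D)$.
Fix $u_0\in N(D)$ and set
\[
 \mu(v)=\lambda_J(v)-\lambda_J(u_0)+z
\]
for all new vertices~$v$.
A new vertex with a neighbor in $N(D)$ has distance at most $2$ from $u_0$ in $J$, so its value differs from $z$ by at most~$2$.
Hence the bound of $4$ holds for all edges of~$J$.

It follows that $\lambda=\varphi_m(\lfloor\mu/4\rfloor)$ is an $m$-layering of~$G$.
On the new vertices of one piece, $\mu$ is a shift of $\lambda_J$, so $\lfloor\mu/4\rfloor$ takes values in an interval of length at most~$m$.
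Each value of $\lambda$ on these vertices therefore comes from at most eight values of~$\lambda_J$.
So every bag has layered width at most $8c'+q$ under~$\lambda$.

Finally, $X$ is a subgraph of $K_{s,t}^*$ for $s=\max\{2,\tau(X)\}$ and $t=\max\{2,|V(X)|\}$.
Claim~\ref{claim:isw} gives the theorem with $c=(t-1)(8c'+q)$.
\end{proof}

\section{Open Questions}

We determined, up to a constant factor, how long the path in a product structure of a planar or apex-minor-free graph has to be.
Several questions remain.
\begin{itemize}
\item First, our clique has size $10$, while size $3$ suffices if the path may be arbitrarily long. What is the smallest clique that is compatible with $\tw(H)\leq3$ and a path of length $O(\tw(G))$?
\item Second, without a clique factor we obtain $\tw(H)\leq39$, compared to $6$ for unrestricted paths~\cite{UWY22}. Does a short path force a larger treewidth?
\item Third, our constant in Theorem~\ref{thm:genus} grows quickly with the genus. Is $c=O(g)$ possible?
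\item Finally, our proofs rely on excluded minors. Does every class with product structure also have one in which the path has length $O(\tw(G))$?
\end{itemize}

\end{document}```
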